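\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.85cm,footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Explicit semi-inverses]{Explicit semi-inverses for extensions of the reduced $C^*$-algebra of a free product of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Seebach and Thomsen: when $G$ is a countable free product of countable amenable groups, each extension of $C^*_r(G)$ by a stable $\sigma$-unital $C^*$-algebra becomes asymptotically split after an invertible extension is added to it. The added extension and the asymptotic splitting both come from one explicit deformation of representations, and no $KK$-theory is needed.
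\end{abstract}

\maketitle

\section{Introduction}

Extensions of a reduced group $C^*$-algebra need not have inverses. For the non-abelian free groups this is a theorem of Haagerup and Thorbj{\o}rnsen, \cite{HT}. Manuilov and Thomsen introduced a weaker requirement in \cite{MT1}: an extension is \emph{semi-invertible} when its sum with some other extension lifts to an asymptotic homomorphism. Following an example of Manuilov, \cite{M}, Thomsen showed in \cite{Th} that every extension of $C^*_r(\mathbb F_n)$ by the compact operators is semi-invertible. Seebach and Thomsen, \cite{ST}, extended this to all countable free products of countable amenable groups and all stable $\sigma$-unital ideals, with an added extension which is invertible in the ordinary sense. This note gives a direct proof of their theorem.

The proof in \cite{ST} has three stages. First the added extension is shown to exist. This uses K-amenability, obtained from \cite{Tu}, the pairing of extensions with $KK$-theory, an exact sequence of Skandalis and absorbing homomorphisms. Next the sum is deformed to a split extension along a path of representations provided by a theorem of Dadarlat and Eilers, \cite{DE}. Finally a homotopy lifting theorem of Manuilov and Thomsen, cf.\ Theorem 2.1 of \cite{MT2}, turns the deformation into an asymptotic splitting. Non-unital extensions require a further argument. The later version in \cite{MT2}, which allows certain amalgamations over finite subgroups, avoids the sequence of Skandalis but has the same three stages. A general homotopy lifting theorem has since been proved by Shulman, \cite{Sh}.

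Here all three stages are replaced by one formula, (\ref{def}), which deforms a representation by a self-adjoint operator. When the operator is $1$ we get the completely positive lift of the added extension, and when it is made from a quasi-central approximate unit we get the asymptotic splitting. The deepest result needed is the Choi--Effros lifting theorem, and unital and non-unital extensions are treated together.

Several of the ideas are borrowed. The path $\nu_s$ below is a variant of Cuntz' homotopy for free groups, \cite{C}; see also Lance's work on free products of amenable groups, \cite{L}. Its endpoints come from the edges and the vertices of a Bass--Serre tree, as in the work of Julg and Valette, \cite{JV}. Combining such a path with Fell's absorption principle is the central idea of \cite{M}, \cite{Th} and \cite{ST}, and dilating one free factor at a time is also done in \cite{ST}. The use of a quasi-central approximate unit as a homotopy parameter is familiar from \cite{CH} and from the homotopy lifting theorems just mentioned; a reduction to scalar parameters like the one in Lemma \ref{key} occurs in \cite{Sh}. What appears to be new is the explicit inverse (\ref{psi}), and the observation that the deformation which produces it also splits the sum asymptotically.

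\section{The results}

For a $C^*$-algebra $B$ let $q_B : M(B) \to Q(B) = M(B)/B$ be the quotient map. An extension of $A$ by a stable $C^*$-algebra $B$ is a $*$-homomorphism $\varphi : A \to Q(B)$, and $\varphi \oplus \varphi'$ is $\diag(\varphi,\varphi')$ followed by a standard isomorphism $M_2(Q(B)) \simeq Q(B)$. The extension $\varphi$ is \emph{split} if it lifts to a $*$-homomorphism into $M(B)$, and \emph{invertible} if some $\varphi \oplus \varphi'$ is split. It is \emph{asymptotically split} if $\varphi = q_B \circ \gamma_t$ for all $t \in [1,\infty)$, where $(\gamma_t) : A \to M(B)$ is an asymptotic homomorphism, \cite{CH}. This means that each $t \mapsto \gamma_t(x)$ is norm-continuous and that $\gamma_t$ is linear, multiplicative and $*$-preserving up to errors which tend pointwise to $0$ in norm. Two extensions are \emph{strongly homotopic} if a point-norm continuous path of extensions connects them.

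\begin{thm}[Seebach and Thomsen]\label{main}
Let $G = \star_{j \in \N} G_j$, where each $G_j$ is a countable discrete amenable group, and let $B$ be a stable $\sigma$-unital $C^*$-algebra. Given an extension $\varphi : C^*_r(G) \to Q(B)$, one can find an invertible extension $\varphi' : C^*_r(G) \to Q(B)$ for which $\varphi \oplus \varphi'$ is asymptotically split, and also strongly homotopic to a split extension.
\end{thm}

This comprises Theorems 2.1 and 2.2 of \cite{ST}. The $G_j$ may be trivial, so finite free products are included.

Let $\mu : C^*(G) \to C^*_r(G)$ be the canonical surjection and set $J = \ker \mu$. We use the same symbol for a unitary representation of $G$ and the corresponding $*$-homomorphism on $C^*(G)$. A $*$-homomorphism on $C^*(G)$ is \emph{tempered} when it vanishes on $J$. Tensor products of $C^*$-algebras are minimal. The proof of Theorem \ref{main} uses the following standard facts.

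\begin{enumerate}
\item[A)] A tensor product of two unitary representations of $G$ is tempered when one of them is (Fell's principle). The representation of $G$ on $\ell^2(G/\Gamma)$ is tempered when the subgroup $\Gamma$ is amenable. See Appendices E--G of \cite{BHV}.
\item[B)] An extension of a separable $C^*$-algebra $A$ by a stable $\sigma$-unital $B$ is invertible if it lifts to a completely positive contraction $A \to M(B)$, by Kasparov's Stinespring theorem, \cite{K}. Such a lift exists when $A$ is nuclear, \cite{CE}. See Sections 15.7 and 15.8 of \cite{Bl}.
\item[C)] If $C$ is $\sigma$-unital and $X \subseteq M(C)$ is separable, there is a norm-continuous path $u_t$, $t \in [1,\infty)$, of positive contractions in $C$ such that $(1-u_t)c \to 0$ and $[u_t,m] \to 0$ for all $c \in C$ and $m \in X$. It is obtained by linear interpolation from a quasi-central approximate unit, \cite{A}.
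\item[D)] If $I$ is a closed ideal in a $C^*$-algebra $D$ and $\K$ is the algebra of compact operators, the kernel of $D \otimes \K \to (D/I) \otimes \K$ is $I \otimes \K$.
\end{enumerate}

\bigskip

We now define the deformation. Add a point $o$ to $G \times \N$ and set
$$
H = \ell^2\bigl(\{o\} \sqcup (G \times \N)\bigr), \qquad \K = \K(H).
$$
Let $E$ be the projection onto $\mathbb C\delta_o$ and $p_j$ the projection onto $\mathbb C(\delta_o - \delta_{(1,j)})$. Thus $1-2p_j$ interchanges $\delta_o$ and $\delta_{(1,j)}$ and fixes the other basis vectors. Define a $*$-homomorphism $\sigma : C^*(G) \to B(H)$ by
$$
\sigma(g)\delta_o = 0, \qquad \sigma(g)\delta_{(z,j)} = \delta_{(gz,j)} .
$$
It is tempered, and $\sigma(1) = 1-E$.

Let $R$ be a unitary representation of $G$ in a unital $C^*$-algebra $D$ and let $a \in D$ be self-adjoint. The elements
$$
w_j(a) = 1 \otimes (1-p_j) + e^{i\pi a} \otimes p_j
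$$
are unitaries. Since $G$ is a free product, there is a unique unitary representation $R_a$ of $G$ in $D \otimes B(H)$ with
\begin{equation}\label{def}
R_a(g) = w_j(a)\bigl(R(g) \otimes E + 1 \otimes \sigma(g)\bigr)w_j(a)^*, \qquad g \in G_j, \ j \in \N .
\end{equation}
The construction is natural: for a unital $*$-homomorphism $\theta : D \to D'$ we have
\begin{equation}\label{nat}
(\theta \otimes \id) \circ R_a = (\theta \circ R)_{\theta(a)} .
\end{equation}
The $*$-homomorphisms $R_a$ and $1 \otimes \sigma$ agree on each $G_j$ modulo the ideal $D \otimes \K$, because $E$ and $p_j$ have rank one. Hence
\begin{equation}\label{cpt}
R_a(x) - 1 \otimes \sigma(x) \in D \otimes \K, \qquad x \in C^*(G).
\end{equation}
When $D = \mathbb C$, $R$ is trivial and $a = s \in \mathbb R$, we denote $R_a$ by $\nu_s$. It is a representation of $G$ on $H$.

\begin{lemma}\label{perm}
The representation $\nu_1$ is tempered.
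\end{lemma}

\begin{proof}
It is the permutation representation of an action on $\{o\} \sqcup (G \times \N)$ in which $g \in G_j \setminus \{1\}$ acts by
$$
(1,j) \mapsto (1,j), \qquad o \mapsto (g,j), \qquad (g^{-1},j) \mapsto o,
$$
and by left translation on all other points. Let $z \neq 1$ be a reduced word whose last letter is in $G_l$. Applying its letters one at a time, we find that
$$
z \cdot o = (z,l) \qquad \text{and} \qquad z \cdot (1,j) = (z,j) \quad \text{for } j \neq l .
$$
So every orbit contains $o$ or some $(1,j)$, the stabilizer of $o$ is trivial, and the stabilizer of $(1,j)$ is $G_j$. These groups are amenable, and A) applies.
\end{proof}

\begin{lemma}\label{key}
Let $D$, $R$ and $a$ be as above and let $I$ be a closed ideal in $D$. Assume that $[a,R(g)] \in I$ for all $g \in G$ and that $(1-a)R(J) \subseteq I$. Then $R_a(J) \subseteq I \otimes \K$. In particular, $R_1$ is tempered for every $R$.
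\end{lemma}

\begin{proof}
By (\ref{cpt}) we have $R_a(J) \subseteq D \otimes \K$. By D) and (\ref{nat}) we may therefore pass to $D/I$ and assume that $I = 0$. We may also assume that $D$ is generated by $a$ and $R(G)$, so that $a$ is central. The maps $\theta \otimes \id$, with $\theta$ an irreducible representation of $D$, separate the points of $D \otimes B(H)$. By (\ref{nat}) it is thus enough to show that $R_a$ is tempered when $R$ acts on a Hilbert space $L$ and $a = s$ is a scalar. The hypothesis then says that $s = 1$ or $R$ is tempered. In both cases $R \otimes \nu_s$ is tempered, by A) and Lemma \ref{perm}.

Define a unitary $F$ on $L \otimes H$ by
$$
F(\xi \otimes \delta_o) = \xi \otimes \delta_o, \qquad F(\xi \otimes \delta_{(z,j)}) = R(z)\xi \otimes \delta_{(z,j)} .
$$
Then $F\bigl(R(g) \otimes E + 1 \otimes \sigma(g)\bigr)F^* = R(g) \otimes (E + \sigma(g))$ for $g \in G$. Moreover $F$ is the identity on $L \otimes p_jH$, and so it commutes with $w_j(s)$. Hence $FR_s(\cdot)F^* = R \otimes \nu_s$, and $R_s$ is tempered.
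\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $C = M_2(B)$. Each $C^*(G_j)$ is nuclear, so B) gives $*$-homomorphisms $\rho_j : C^*(G_j) \to M(C)$ such that $q_C \circ \rho_j$ is diagonal with upper left entry $\varphi \circ \mu|_{C^*(G_j)}$. Define a unitary representation $R$ of $G$ in $M(C)$ by
$$
R(g) = \rho_j(g) + 1 - \rho_j(1), \qquad g \in G_j, \ j \in \N,
$$
and set $S = q_C \circ R$. The projection $f = \diag(\varphi(1),0) \in Q(C)$ commutes with the range of $S$, and
\begin{equation}\label{corner}
fS(x) = \diag\bigl(\varphi(\mu(x)),0\bigr), \qquad x \in C^*(G),
\end{equation}
as one checks on each $G_j$. Lift $f$ to a positive contraction $h \in M(C)$. Then
\begin{equation}\label{h}
[h,R(g)] \in C \quad \text{for all } g \in G, \qquad \text{and} \qquad hR(J) \subseteq C .
\end{equation}

\smallskip
\emph{The inverse.} Set $b = (1-h)^{1/2} \otimes 1 \in M(C) \otimes B(H) \subseteq M(C \otimes \K)$. Since $\sigma$ and $R_1$ are tempered, the formula
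\begin{equation}\label{psi}
\psi(\mu(x)) = h \otimes \sigma(x) + bR_1(x)b
\end{equation}
defines a completely positive map $\psi : C^*_r(G) \to M(C \otimes \K)$. It is a contraction because $\psi(1) = 1 - h \otimes E$. We claim that for every self-adjoint lift $a \in M(C)$ of $1-f$,
\begin{equation}\label{sum}
R_a(x) - hR(x) \otimes E - \psi(\mu(x)) \in C \otimes \K, \qquad x \in C^*(G).
\end{equation}
By (\ref{cpt}) both $R_a(x)$ and $\psi(\mu(x))$ equal $1 \otimes \sigma(x)$ modulo $M(C) \otimes \K$, so the element in (\ref{sum}) lies in $M(C) \otimes \K$. By D) it suffices to see that $q_C \otimes \id$ annihilates it. Now $w_j(1-f) = f \otimes 1 + (1-f) \otimes (1-2p_j)$, and $f \otimes 1$ commutes with the ranges of $S_0$ and $S_1$. Therefore
\begin{align*}
(q_C \otimes \id)(R_a(x)) = S_{1-f}(x) &= (f \otimes 1)S_0(x) + ((1-f) \otimes 1)S_1(x) \\
&= fS(x) \otimes E + f \otimes \sigma(x) + ((1-f) \otimes 1)S_1(x).
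\end{align*}
This is also the image of $hR(x) \otimes E + \psi(\mu(x))$, which proves (\ref{sum}).

Regard $Q(C) \otimes \K$ as a subalgebra of $Q(C \otimes \K)$, using D), and define maps $\alpha, \beta : C^*_r(G) \to Q(C \otimes \K)$ by
$$
\alpha = \diag(\varphi,0) \otimes E, \qquad \beta = q_{C \otimes \K} \circ \psi .
$$
In view of (\ref{corner}), (\ref{sum}) says that
\begin{equation}\label{quot}
q_{C \otimes \K} \circ R_a = (\alpha + \beta) \circ \mu \qquad \text{whenever } a = a^* \text{ and } q_C(a) = 1-f .
\end{equation}
In particular $\alpha + \beta$ is a $*$-homomorphism. So is $\alpha$, and we let $P$ be the projection $\alpha(1)$. The positive map $\beta$ has $\beta(1) = 1-P$, so it takes values in the corner defined by $1-P$. Hence $\beta$ is a $*$-homomorphism as well.

\smallskip
\emph{The asymptotic splitting.} Choose $u_t$ as in C), with $X = R(C^*(G))$, and set
$$
a_t = 1 - (1-u_t)h(1-u_t) .
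$$
Each $a_t$ is a self-adjoint lift of $1-f$. It follows from (\ref{h}) that $[a_t,R(g)] \to 0$ for $g \in G$ and that $(1-a_t)R(x) \to 0$ for $x \in J$. Apply Lemma \ref{key} with
$$
D = C_b\bigl([1,\infty),M(C)\bigr), \qquad I = C_0\bigl([1,\infty),M(C)\bigr), \qquad a = (a_t),
$$
and $R$ constant in $t$. By (\ref{nat}) the value of $R_a(x) \in D \otimes B(H)$ at $t$ is $R_{a_t}(x)$. Thus $t \mapsto R_{a_t}(x)$ is norm-continuous for all $x \in C^*(G)$, and tends to $0$ when $x \in J$.

Let $\kappa : C^*_r(G) \to C^*(G)$ be any map with $\mu \circ \kappa = \id$, and set $\gamma_t = R_{a_t} \circ \kappa$. Each $R_{a_t}$ is a $*$-homomorphism and $\kappa$ is a $*$-homomorphism modulo $J$, so $(\gamma_t)$ is an asymptotic homomorphism. By (\ref{quot}) every $\gamma_t$ lifts $\alpha + \beta$. Hence $\alpha + \beta$ is asymptotically split.

Similarly, by (\ref{h}) and Lemma \ref{key} with $D = M(C)$ and $I = C$, the $*$-homomorphisms $q_{C \otimes \K} \circ R_{1-sh}$, $s \in [0,1]$, are tempered. They form a strong homotopy from the split extension defined by $R_1$ to $\alpha + \beta$.

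\smallskip
\emph{The direct sum.} It remains to write the orthogonal sum $\alpha + \beta$ as a direct sum. The self-adjoint unitary
$$
U = \begin{pmatrix} P & 1-P \\ 1-P & P \end{pmatrix}
$$
conjugates $\diag(\alpha + \beta,0)$ to $\diag(\alpha,\beta)$. It lifts to the unitary multiplier $e^{i\pi y}$, where $y$ is a self-adjoint lift of $(1-U)/2$. So $\diag(\alpha,\beta)$ too is asymptotically split and strongly homotopic to a split extension. The ideal $M_2(C \otimes \K)$ is the algebra of compact operators on the Hilbert $B$-module $B \oplus \ell^2(B)$, where we take the first summand to be the one on which $\varphi$ sits in the definition of $\alpha$. Since $B$ is stable, $\ell^2(B) \simeq B$. This identifies $\diag(\alpha,\beta) = \diag(\varphi,0,\beta)$ with $\varphi \oplus \varphi'$, where $\varphi' = \diag(0,\beta)$. Finally, $\varphi'$ lifts to the completely positive contraction $\diag(0,\psi)$, and is invertible by B).
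\end{proof}

For completeness we recall how the group of extensions is computed from Theorem \ref{main}. The deduction is essentially that of \cite{ST}, and it is the only place where $KK$-theory enters. Let $\Ext^{-1}(A,B)$ be the group of unitary equivalence classes of invertible extensions modulo the split ones, and $\Ext^{-1/2}(A,B)$ that of semi-invertible extensions modulo the asymptotically split ones.

\begin{thm}[Seebach and Thomsen]
With $G$ and $B$ as in Theorem \ref{main}, every extension of $C^*_r(G)$ by $B$ is semi-invertible, $C^*_r(G)$ satisfies the UCT, and the canonical map $\Ext^{-1}(C^*_r(G),B) \to \Ext^{-1/2}(C^*_r(G),B)$ is bijective.
\end{thm}

\begin{proof}
Theorem \ref{main} gives semi-invertibility, and also surjectivity since $[\varphi] = -[\varphi']$. A countable free product of countable amenable groups has the Haagerup property, by Chapter 6 of \cite{CCJJV}, and the reduced $C^*$-algebra of a countable group with that property satisfies the UCT of \cite{RS}, by \cite{Tu}. Hence an invertible extension $\varphi$ is zero in $\Ext^{-1}(C^*_r(G),B)$ as soon as its boundary maps in $K$-theory vanish and the two resulting group extensions split. These conditions hold for an asymptotically split extension, because an asymptotic section induces a section in $K$-theory. The boundary maps are additive under direct sums, and so are the classes of the group extensions when the boundary maps vanish. The conditions therefore hold for $\varphi$ when $\varphi \oplus \lambda$ and $\lambda$ are both asymptotically split. This proves injectivity.
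\end{proof}

\end{document}
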